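\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{amssymb, mathtools, a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theor1}{Theorem 1}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Quiver Grassmannians arising from Schubert calculus]{Quiver Grassmannians and permanents arising from Schubert calculus on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

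\begin{abstract}
A Schubert structure constant counts the points in which a Richardson variety meets a general translate of a Schubert variety.
Semi-toric degenerations replace Richardson varieties by unions of faces of polytopes, and one would like to know which counting problems these polyhedral models have to express.
We prove that three Schubert varieties in a flag variety of type $A$ contain the enumerative geometry of subrepresentations of every quiver.
Every quiver Grassmannian is an intersection of three explicit Schubert varieties, and general flags correspond to general representations.
Consequently, the permanent of any $0$--$1$ matrix is a single structure constant for permutations of polynomial size.
The Ehrhart polynomial of any flow polytope is obtained by stretching a structure constant, so the positivity conjectured for stretched Littlewood--Richardson coefficients fails for flag varieties.
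\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Schubert structure constant is a coefficient in the expansion $\sigma_u \sigma_v = \sum_w c_{u,v}^w \sigma_w$ of a product of Schubert classes.
Equivalently, it is the coefficient of the Schubert variety $X_v$ in the homology class of the Richardson variety $X_w^u$.
Polyhedral approaches to these numbers were developed by Kogan--Miller \cite{KoM} and by Kiritchenko--Smirnov--Timorin \cite{KST}.
Morier-Genoud \cite{Mor} degenerated $X_w^u$ to a union of toric varieties given by faces of a string polytope, and Fujita \cite{Fuj} extended her result to the Newton--Okounkov polytopes of all cluster seeds.
The volumes of these faces, as functions of the polarization, determine the numbers $c_{u,v}^w$.
Two questions lie behind this program: how to count $c_{u,v}^w$ positively, and which counting problems occur among these numbers.

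For the first question in type $A$, there are recent formulas of Spink--Tewari \cite{ST}, Lam \cite{Lam}, and Hodges--Yin \cite{HY2}.
The last of these shows that the structure constants belong to $\#\mathsf{P}$.
We were not able to find such a rule in the other Lie types, and that problem is not solved here.
Our results concern the second question.

Computing $c_{u,v}^w$ is known to be hard.
Narayanan \cite{Nar} proved this for Littlewood--Richardson coefficients with binary input.
For unary input, hardness under Turing reductions is due to Liu--Meng \cite{LM} and to Panova (see \cite[Section 1.1]{HY2}).
Hodges--Yin \cite{HY1} recover the number of solutions of a Boolean formula as the residue of one structure constant modulo a power of $2$.
These reductions compute other quantities from structure constants.
We identify a large class of counting problems, together with the underlying varieties, with Schubert problems themselves.

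Let $Q$ be a finite quiver with vertex set $Q_0$ and arrow set $Q_1$, where loops and oriented cycles are allowed.
For dimension vectors $\beta, \gamma$, set $\alpha \coloneqq \beta + \gamma$ and $|\alpha| \coloneqq \sum_i \alpha_i$.
We write $\langle \beta, \gamma \rangle$ for the Euler form, and $\Rep(Q, \alpha)$ for the space of representations of dimension $\alpha$.
For $M \in \Rep(Q, \alpha)$, let $\Gr_\beta(M)$ be the variety of subrepresentations of dimension $\beta$.
If $\langle \beta, \gamma \rangle = 0$, then $\Gr_\beta(M)$ is finite for general $M$, and $N_Q(\beta, \gamma)$ denotes its cardinality.
Schubert varieties in a partial flag variety are indexed by words (see Section \ref{s:Schubert}).

\begin{theor1}[see Theorem \ref{t:main}]
To $(Q, \beta, \gamma)$ one can attach three explicit words of length
\[n \leq (|Q_1|+1)(2|Q_1|+1)|\alpha|,\]
and corresponding permutations $u, v, w \in S_n$, with the following properties.
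For a flag $C$, let $Y(C)$ be the intersection of the three Schubert varieties taken with respect to two fixed opposite flags and $C$.
\begin{enumerate}
\item[{\rm (1)}] There is a surjective morphism $C \mapsto M(C)$ from a dense open set of flags to $\Rep(Q, \alpha)$ such that $Y(C) \simeq \Gr_\beta(M(C))$.
\item[{\rm (2)}] We have $\ell(w) - \ell(u) - \ell(v) = \langle \beta, \gamma \rangle$. If this number is zero, then $c_{u,v}^w = N_Q(\beta, \gamma)$.
\item[{\rm (3)}] Multiplying $\beta$ (resp., $\gamma$) by $s$ repeats every odd (resp., even) letter of the words $s$ times.
\end{enumerate}
\end{theor1}

In Section \ref{s:main} we deduce the following consequences.
\begin{itemize}
\item The permanent of a $0$--$1$ matrix equals one structure constant, for permutations constructed in polynomial time.
\item Equality of two structure constants cannot be decided in the polynomial hierarchy unless the hierarchy collapses.
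\item Dimensions of weight spaces of quiver semi-invariants are structure constants.
\item The Ehrhart polynomial of every flow polytope is a stretched structure constant. In particular, stretched structure constants can be polynomials with negative coefficients.
\end{itemize}

The closest earlier results are the following.
Crawley-Boevey \cite{CB} and Derksen--Schofield--Weyman \cite{DSW} expressed $N_Q(\beta, \gamma)$ through Schubert calculus on a product of Grassmannians, which gives a sum of products of Littlewood--Richardson coefficients.
Derksen--Weyman \cite{DW} realized Littlewood--Richardson coefficients on star-shaped quivers, and Theorem 1 goes in the opposite direction.
Buch--Sottile--Yong \cite{BSY} proved that the coefficients of equioriented quiver polynomials of type $A$, a different family of numbers, are structure constants.
Reineke \cite{Rei} and Ringel \cite{Rin} realized every projective variety as a quiver Grassmannian, using special representations.
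The point of Theorem 1 is that general position is preserved.
The perpendicular calculus used in \cite{DW} cannot achieve this for every quiver (see Remark \ref{r:signature}).
We do borrow from it, and from reflection functors, the idea of replacing a vector space by the kernel of a general surjection.

Section \ref{s:Schubert} fixes our conventions on Schubert varieties.
Section \ref{s:quiver} collects what we need about quiver Grassmannians and flow polytopes.
In Section \ref{s:words} we define the three words and translate their Schubert conditions into linear algebra.
Theorem 1 and its consequences are proved in Section \ref{s:main}.

\section{Schubert varieties and structure constants}\label{s:Schubert}

This section recalls standard material, for which we refer to \cite{Bri, Ful}.
All varieties are complex, and intersections are given their reduced structure.

Let $E$ be a vector space of dimension $n$, and let $\mu = (\mu_1, \ldots, \mu_r)$ be a sequence of nonnegative integers with sum $n$.
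Denote by $\Fl_\mu(E)$ the variety of chains
\[F = (0 = F_0 \subseteq F_1 \subseteq \cdots \subseteq F_r = E), \qquad \dim (F_t/F_{t-1}) = \mu_t.\]
A \emph{word of content} $\mu$ is a sequence $\omega = \omega_1 \cdots \omega_n$ in which the letter $t$ occurs $\mu_t$ times.
For any word $\eta$, let $\delta_t(\eta)$ be the number of its letters that are at most $t$.

\begin{defi}
For a complete flag $A = (A_1 \subset \cdots \subset A_n)$ in $E$ and a word $\omega$ of content $\mu$, the associated \emph{Schubert variety} is
\begin{equation}\label{eq:Schubert}
X_\omega(A) \coloneqq \{F \in \Fl_\mu(E) \mid \dim(F_t \cap A_s) \geq \delta_t(\omega_1 \cdots \omega_s) \text{ for all } s, t\}.
\end{equation}
\end{defi}

Let $\pi(\omega) \in S_n$ be the permutation that lists the positions of the letter $1$ in increasing order, then those of the letter $2$, and so on.
It is the minimal coset representative indexing $X_\omega(A)$.
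Its length is the number of pairs $s < s'$ with $\omega_s > \omega_{s'}$.
Let $\overline{\omega}$ be the word $\omega$ read backward.
Then the pullback of the class of $X_\omega(A)$ to the complete flag variety is $\sigma_{\pi(\overline{\omega})}$.
Kleiman's transversality theorem \cite{Kle} therefore takes the following form.

\begin{prop}\label{p:Kleiman}
Let $\omega^1, \omega^2, \omega^3$ be words of the same content, let $A, B$ be opposite complete flags, and set
\begin{equation}\label{eq:uvw}
w \coloneqq \pi(\omega^1), \qquad u \coloneqq \pi(\overline{\omega^2}), \qquad v \coloneqq \pi(\overline{\omega^3}).
\end{equation}
Suppose that
\[Y(C) \coloneqq X_{\omega^1}(A) \cap X_{\omega^2}(B) \cap X_{\omega^3}(C)\]
is finite, possibly empty, for a general complete flag $C$.
Then $c_{u,v}^w = |Y(C)|$ for general $C$.
\end{prop}

For the words used below, most of the conditions in \eqref{eq:Schubert} are redundant.

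\begin{lem}\label{l:blocks}
Let $\omega = \eta_1 \cdots \eta_p$ be a concatenation of weakly decreasing words.
In \eqref{eq:Schubert}, it suffices to impose the inequalities for which $s$ is the length of some $\eta_1 \cdots \eta_i$.
\end{lem}

\begin{proof}
Fix $t$, and write $f(s) \coloneqq \delta_t(\omega_1 \cdots \omega_s)$ and $g(s) \coloneqq \dim(F_t \cap A_s)$.
Let $s_0 \leq s \leq s_1$, where $\eta_i$ occupies the positions $s_0+1, \ldots, s_1$.
The letters of $\eta_i$ that are at most $t$ form a final segment of $\eta_i$, so
\[f(s) = \max\{f(s_0),\ f(s_1) - (s_1 - s)\}.\]
Since $g(s) \geq \max\{g(s_0),\ g(s_1) - (s_1 - s)\}$, the inequalities at $s_0$ and $s_1$ imply the one at $s$.
\end{proof}

\section{Quiver Grassmannians and flow polytopes}\label{s:quiver}

\subsection{Subrepresentations of general representations}

Write $ta$ and $ha$ for the tail and the head of an arrow $a \in Q_1$.
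For $\beta, \gamma \in \Z_{\geq 0}^{Q_0}$ and $\alpha = \beta + \gamma$, set
\[\Rep(Q, \alpha) \coloneqq \bigoplus_{a \in Q_1} \Hom(\C^{\alpha_{ta}}, \C^{\alpha_{ha}}), \qquad \langle \beta, \gamma \rangle \coloneqq \sum_{i \in Q_0} \beta_i \gamma_i - \sum_{a \in Q_1} \beta_{ta} \gamma_{ha}.\]

\begin{defi}
The \emph{quiver Grassmannian} of $M = (M_a)_a \in \Rep(Q, \alpha)$ is
\[\Gr_\beta(M) \coloneqq \Big\{(N_i)_i \in \prod_{i \in Q_0} \Gr(\beta_i, \C^{\alpha_i}) \ \Big|\ M_a(N_{ta}) \subseteq N_{ha} \text{ for all } a \in Q_1\Big\}.\]
\end{defi}

Let $\mathcal{S}_i$ and $\mathcal{Q}_i$ be the tautological subbundle and quotient bundle on the $i$-th factor.
The space $\Rep(Q, \alpha)$ generates the bundle $\mathcal{H} \coloneqq \bigoplus_a \Hom(\mathcal{S}_{ta}, \mathcal{Q}_{ha})$, and $\Gr_\beta(M)$ is the zero locus of the section $M$.
If $\langle \beta, \gamma \rangle = 0$, then a general such section has finitely many zeros, all simple.
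Their number is (see \cite{CB})
\begin{equation}\label{eq:Euler}
N_Q(\beta, \gamma) = \int c_{\rm top}(\mathcal{H}).
\end{equation}

\begin{thm}[\cite{DSW}]\label{t:DSW}
Suppose that $Q$ has no oriented cycles and that $\langle \beta, \gamma \rangle = 0$.
Then $N_Q(\beta, \gamma)$ is the dimension of the space $\operatorname{SI}(Q, \gamma)_{\langle \beta, \cdot \rangle}$ of polynomial semi-invariants of weight $\langle \beta, \cdot \rangle$ on $\Rep(Q, \gamma)$.
\end{thm}

A quiver is \emph{bipartite} if its vertices are divided into \emph{sources} and \emph{sinks} so that each arrow goes from a source to a sink.
We attach to $Q$ a bipartite quiver $\widehat{Q}$ with set of sources $Q_0$ and set of sinks $Q_1$.
It has two arrows $a' \colon ta \to a$ and $a'' \colon ha \to a$ for each $a \in Q_1$.
A dimension vector $\beta$ of $Q$ is extended to $\widehat{Q}$ by $\widehat{\beta}_a \coloneqq \beta_{ha}$.

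\begin{lem}\label{l:subdivision}
We have $\langle \widehat{\beta}, \widehat{\gamma} \rangle = \langle \beta, \gamma \rangle$.
On the dense open subset of $\Rep(\widehat{Q}, \widehat{\alpha})$ where every $\widehat{M}_{a''}$ is invertible, the formula $M_a \coloneqq \widehat{M}_{a''}^{-1} \widehat{M}_{a'}$ defines a surjective morphism to $\Rep(Q, \alpha)$, and $\Gr_{\widehat{\beta}}(\widehat{M}) \simeq \Gr_\beta(M)$.
\end{lem}

\begin{proof}
In the Euler form of $\widehat{Q}$, the contributions of the vertex $a$ and of the arrow $a''$ cancel.
A subrepresentation of $\widehat{M}$ of dimension $\widehat{\beta}$ must have $N_a = \widehat{M}_{a''}(N_{ha})$.
The condition for $a'$ then reads $M_a(N_{ta}) \subseteq N_{ha}$.
Surjectivity follows by taking $\widehat{M}_{a''}$ to be the identity.
\end{proof}

\subsection{Flow polytopes}

Suppose that $Q$ has no oriented cycles, and let $b \in \Z^{Q_0}$ have sum zero.
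The \emph{flow polytope} is
\[\mathcal{F}_Q(b) \coloneqq \Big\{g \in \R_{\geq 0}^{Q_1} \ \Big|\ \sum_{ha = i} g_a - \sum_{ta = i} g_a = b_i \text{ for all } i \in Q_0\Big\}.\]
Define $\gamma(b) \in \Z^{Q_0}$ recursively by $\gamma(b)_i \coloneqq b_i + \sum_{ta = i} \gamma(b)_{ha}$.
It depends linearly on $b$.
The next statement is a special case of Theorem \ref{t:DSW}, and we include a direct proof.

\begin{prop}\label{p:flow}
If $\mathcal{F}_Q(b)$ is nonempty, then $\gamma(b) \geq 0$.
Whenever $\gamma(b) \geq 0$, the vector $\mathbf{1} = (1, \ldots, 1)$ satisfies $\langle \mathbf{1}, \gamma(b) \rangle = 0$ and
\[N_Q(\mathbf{1}, \gamma(b)) = |\mathcal{F}_Q(b) \cap \Z^{Q_1}|.\]
\end{prop}

\begin{proof}
Write $\gamma = \gamma(b)$.
Then $\langle \mathbf{1}, \gamma \rangle = \sum_i b_i = 0$, and the equations of $\mathcal{F}_Q(b)$ are equivalent to
\begin{equation}\label{eq:flow}
\sum_{ha = i} g_a + \sum_{ta = i} (\gamma_{ha} - g_a) = \gamma_i \qquad (i \in Q_0).
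\end{equation}
Let $g \geq 0$ be a solution.
By induction, starting from the vertices without outgoing arrows, \eqref{eq:flow} gives $\gamma_i \geq \sum_{ha = i} g_a$ for all $i$.
Hence $\gamma \geq 0$ and $g_a \leq \gamma_{ha}$ for all $a$.

On $\prod_i \mathbb{P}^{\gamma_i}$, let $x_i$ be the hyperplane class of the $i$-th factor.
Since $c_j(\mathcal{Q}_i) = x_i^j$, we have
\[c_{\rm top}(\mathcal{H}) = \prod_{a \in Q_1} \sum_{g_a = 0}^{\gamma_{ha}} x_{ha}^{g_a}\, x_{ta}^{\gamma_{ha} - g_a}.\]
The coefficient of $\prod_i x_i^{\gamma_i}$ counts the integer solutions of \eqref{eq:flow} with $0 \leq g_a \leq \gamma_{ha}$.
The upper bounds are automatic, so the assertion follows from \eqref{eq:Euler}.
\end{proof}

\section{Words arising from bipartite quivers}\label{s:words}

\subsection{Definition of the three words}

Throughout this section, $Q$ is bipartite, with sinks $1, \ldots, q$ and sources $q+1, \ldots, m$.
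Its arrows are $e_1, \ldots, e_p$.
Whenever an arrow $e$ is under discussion, $k$ denotes its head and $l$ its tail, so that $k \leq q < l$.

We use vector spaces $X$ equipped with a multiset of $\dim X$ letters from $\{1, \ldots, 2m\}$.
The multiset of a direct sum is the union of those of its summands.
Let $[X]$ be the weakly decreasing word formed by the letters of $X$, and write $\delta_t(X) \coloneqq \delta_t([X])$.
The spaces are as follows.
\begin{itemize}
\item For a vertex $j$, the space $U_j \coloneqq \C^{\alpha_j}$ has $\beta_j$ letters $2j-1$ and $\gamma_j$ letters $2j$.
\item For an arrow $e$, the space $V_e \coloneqq \C^{\alpha_l}$ has $\beta_l$ letters $2k-1$ and $\gamma_l$ letters $2l$.
\item For an arrow $e$, we take new copies of the spaces $U_j$ with $k < j < l$, and set
\[D_e \coloneqq \bigoplus_{k < j \leq q} U_j, \qquad D'_e \coloneqq \bigoplus_{q < j < l} U_j, \qquad E_e \coloneqq D_e \oplus V_e \oplus D'_e.\]
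\end{itemize}
Finally, set
\[U^- \coloneqq \bigoplus_{j \leq q} U_j, \qquad U^+ \coloneqq \bigoplus_{j > q} U_j, \qquad E^0 \coloneqq \bigoplus_{e} E_e, \qquad E \coloneqq U^- \oplus U^+ \oplus E^0.\]
We call $U_1, \ldots, U_m, E_{e_1}, \ldots, E_{e_p}$ the \emph{rows} of $E$, in this order.
Since $\dim E_e = \sum_{k < j \leq l} \alpha_j$, the dimension $n$ of $E$ satisfies
\begin{equation}\label{eq:size}
n \leq (p+1)|\alpha|.
\end{equation}

\begin{defi}\label{d:words}
The words attached to $(Q, \beta, \gamma)$ are
\begin{align*}
\omega^1 &\coloneqq [U_1] \cdots [U_m]\ [D_{e_1}][V_{e_1}][D'_{e_1}] \cdots [D_{e_p}][V_{e_p}][D'_{e_p}],\\
\omega^2 &\coloneqq [E_{e_p}] \cdots [E_{e_1}]\ [U_m] \cdots [U_1],\\
\omega^3 &\coloneqq [U^+][E^0][U^-].
\end{align*}
They have a common content $\mu$.
The permutations $u, v, w \in S_n$ are given by \eqref{eq:uvw}.
\end{defi}

\begin{ex}\label{ex:Kronecker}
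Let $Q$ have two arrows from $2$ to $1$, and let $\beta = \gamma = (1,1)$.
Then
\[\omega^1 = 21\,43\,41\,41, \qquad \omega^2 = 41\,41\,43\,21, \qquad \omega^3 = 43\,4411\,21.\]
The permutations are $w = 26814357$, $u = 15723468$, and $v = 13427568$, of lengths $11$, $7$, and $4$.
\end{ex}

\begin{ex}\label{ex:square}
Let $Q$ have the arrows $3 \to 1$, $4 \to 1$, $3 \to 2$, $4 \to 2$, and let $\beta = \gamma = (1,1,1,1)$.
Then
\begin{align*}
\omega^1 &= 21\ 43\ 65\ 87\quad 43\ 61\quad 43\ 81\ 65\quad 63\quad 83\ 65,\\
\omega^2 &= 8653\quad 63\quad 865431\quad 6431\quad 87\ 65\ 43\ 21,\\
\omega^3 &= 8765\quad 8866665544333311\quad 4321.
\end{align*}
\end{ex}

\begin{lem}\label{l:length}
We have $\ell(w) - \ell(u) - \ell(v) = \langle \beta, \gamma \rangle$.
\end{lem}

\begin{proof}
Let $\nu(X, X')$ be the number of pairs consisting of a letter of $X$ and a strictly larger letter of $X'$.
The words $\omega^1$ and $\overline{\omega^2}$ list the rows in the same order, and $\overline{\omega^2}$ has no inversions within a row.
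Since $\nu(D'_e, D_e) = 0$, it follows that
\[\ell(w) - \ell(u) = \sum_j \beta_j \gamma_j + \sum_e \big(\nu(D_e, D_e) + \beta_l \gamma_l + \nu(D'_e, D'_e) + \nu(V_e, D_e) + \nu(D'_e, V_e)\big).\]
Since $\nu(U^+, U^-) = 0$, we have $\ell(v) = \sum_e (\nu(U^+, E_e) + \nu(E_e, U^-))$.
Comparing letters gives
\begin{align*}
\nu(U^+, E_e) &= \nu(D'_e, D'_e) + \nu(D'_e, V_e) + \beta_l \gamma_l,\\
\nu(E_e, U^-) &= \nu(D_e, D_e) + \nu(V_e, D_e) + \beta_l \gamma_k.
\end{align*}
The difference is $\sum_j \beta_j \gamma_j - \sum_e \beta_l \gamma_k = \langle \beta, \gamma \rangle$.
\end{proof}

\subsection{The three Schubert conditions}

Choose bases of
\[U_1, \ldots, U_m,\ D_{e_1}, V_{e_1}, D'_{e_1},\ \ldots,\ D_{e_p}, V_{e_p}, D'_{e_p},\]
and concatenate them in this order.
Let $A$ be the complete flag of the resulting ordered basis, and let $B$ be the flag of the reversed basis.
For a subspace $X \subseteq E$, we abbreviate $F_t \cap X$ to $F_t X$.

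\begin{prop}\label{p:Richardson}
A point $F \in \Fl_\mu(E)$ lies in the Richardson variety $X_{\omega^1}(A) \cap X_{\omega^2}(B)$ if and only if the following hold for all $t$.
\begin{enumerate}
\item[${\rm (R)}_1$] We have $F_t = \bigoplus_R F_t R$ and $\dim F_t R = \delta_t(R)$, where $R$ runs over the rows.
\item[${\rm (R)}_2$] For every arrow $e$, we have $\dim F_t D_e \geq \delta_t(D_e)$ and $\dim F_t(D_e \oplus V_e) \geq \delta_t(D_e) + \delta_t(V_e)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ lie in the Richardson variety.
Write $E = E' \oplus E''$, where $E'$ is the sum of an initial segment of the rows and $E''$ is the sum of the others.
Then $E'$ belongs to the flag $A$ and $E''$ to the flag $B$.
Hence $\dim F_t E' \geq \delta_t(E')$ and $\dim F_t E'' \geq \delta_t(E'')$.
The right-hand sides add up to $\dim F_t$, so equality holds and $F_t = F_t E' \oplus F_t E''$.
As this is true for every initial segment, we obtain ${\rm (R)}_1$.

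Now assume ${\rm (R)}_1$.
The conditions \eqref{eq:Schubert} at the ends of rows then hold for both words.
By Lemma \ref{l:blocks}, the only other conditions to consider are those at the ends of $[D_e]$ and $[V_e]$ in $\omega^1$.
Under ${\rm (R)}_1$, these are exactly ${\rm (R)}_2$.
\end{proof}

For a complete flag $C$, let $C' \subseteq C''$ be its members of dimensions $\dim U^+$ and $\dim (U^+ \oplus E^0)$.
Let $\mathcal{U}_0$ be the dense open set of flags for which these are the graphs of linear maps
\[(\psi, \chi) \colon U^+ \to E^0 \oplus U^- \quad \text{and} \quad (\chi', \varphi) \colon U^+ \oplus E^0 \to U^-,\]
respectively.
The inclusion $C' \subseteq C''$ means that $\chi = \chi' + \varphi \psi$.
In particular, every pair of maps $\psi \colon U^+ \to E^0$ and $\varphi \colon E^0 \to U^-$ arises from some $C \in \mathcal{U}_0$.
Denote their components by
\[\psi_{e,j} \colon U_j \to E_e \quad (j > q), \qquad \varphi_{j,e} \colon E_e \to U_j \quad (j \leq q).\]

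\begin{prop}\label{p:third}
Let $C \in \mathcal{U}_0$, and let $F$ satisfy ${\rm (R)}_1$.
Then $F \in X_{\omega^3}(C)$ if and only if the following holds for all $t$ and $e$.
\begin{enumerate}
\item[${\rm (R)}_3$] We have $\psi_{e,j}(F_t U_j) \subseteq F_t E_e$ for $j > q$, and $\varphi_{j,e}(F_t E_e) \subseteq F_t U_j$ for $j \leq q$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{l:blocks} and ${\rm (R)}_1$, membership in $X_{\omega^3}(C)$ means that
\[\dim F_t C' \geq \dim F_t U^+, \qquad \dim F_t C'' \geq \dim F_t(U^+ \oplus E^0)\]
for all $t$.
Let $\theta \colon X \to X'$ be linear, and let $H \subseteq X$ and $H' \subseteq X'$ be subspaces.
The graph of $\theta$ meets $H \oplus H'$ in a space isomorphic to $H \cap \theta^{-1}(H')$.
This has dimension at least $\dim H$ exactly when $\theta(H) \subseteq H'$.
The two inequalities therefore say that each of $\psi, \chi, \chi', \varphi$ preserves $F_t$.
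For $\chi$ and $\chi'$ this is automatic, because $F_t U^+ = 0$ for $t \leq 2q$ and $F_t U^- = U^-$ for $t \geq 2q$.
For $\psi$ and $\varphi$ it is ${\rm (R)}_3$, again by ${\rm (R)}_1$.
\end{proof}

Condition ${\rm (R)}_3$ links every arrow with every vertex, whether or not they are incident.
The summands $D_e$ and $D'_e$ serve to absorb the conditions for $k < j < l$.
The order of the letters makes the conditions for $j < k$ and for $j > l$ vacuous.

\section{Main result}\label{s:main}

For a bipartite quiver we use the words of Definition \ref{d:words}.
For any other quiver we use the words attached to $(\widehat{Q}, \widehat{\beta}, \widehat{\gamma})$.
Recall that $Y(C) = X_{\omega^1}(A) \cap X_{\omega^2}(B) \cap X_{\omega^3}(C)$.

\begin{thm}\label{t:main}
Let $Q$ be a finite quiver, let $\beta, \gamma$ be dimension vectors, and set $\alpha = \beta + \gamma$.
The associated words have length $n \leq (|Q_1|+1)(2|Q_1|+1)|\alpha|$, and $n \leq (|Q_1|+1)|\alpha|$ if $Q$ is bipartite.
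\begin{enumerate}
\item[{\rm (1)}] There are a dense open set $\mathcal{U}$ of complete flags and a surjective morphism $\mathcal{U} \to \Rep(Q, \alpha)$, $C \mapsto M(C)$, such that $Y(C) \simeq \Gr_\beta(M(C))$ for all $C \in \mathcal{U}$.
\item[{\rm (2)}] We have $\ell(w) - \ell(u) - \ell(v) = \langle \beta, \gamma \rangle$. If this number is zero, then
\[c_{u,v}^w = N_Q(\beta, \gamma).\]
\item[{\rm (3)}] For positive integers $r, s$, the words of $(Q, r\beta, s\gamma)$ are obtained from those of $(Q, \beta, \gamma)$ by repeating each odd letter $r$ times and each even letter $s$ times.
\end{enumerate}
\end{thm}

Before giving the proof, we construct $M(C)$ in the bipartite case, in the notation of Section \ref{s:words}.
For $C \in \mathcal{U}_0$ and an arrow $e$, consider the maps
\[\Phi_e \coloneqq (\varphi_{j,e})_{k < j \leq q} \colon E_e \to \bigoplus_{k < j \leq q} U_j, \qquad \Psi_e \coloneqq (\psi_{e,j})_{q < j < l} \colon \bigoplus_{q < j < l} U_j \to E_e.\]
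Here and below, $U_j$ means the row $U_j$ of $E$, and not one of its copies in $E_e$.
Assume that
\begin{enumerate}
\item[(a)] the restriction of $\Phi_e$ to $D_e$ is an isomorphism;
\item[(b)] the composite of $\Psi_e$ with the projection $E_e \to E_e/(D_e \oplus V_e)$ is an isomorphism.
\end{enumerate}
Set $K_e \coloneqq \ker \Phi_e \cap (D_e \oplus V_e)$ and $I_e \coloneqq \operatorname{im} \Psi_e$.
Then
\begin{equation}\label{eq:decomposition}
D_e \oplus K_e = D_e \oplus V_e, \qquad E_e = D_e \oplus K_e \oplus I_e.
\end{equation}
Let $\iota_e \colon U_l \to K_e$ be the $K_e$-component of $\psi_{e,l}$.
Assume in addition that
\begin{enumerate}
\item[(c)] the map $\iota_e$ is an isomorphism.
\end{enumerate}
Let $\mathcal{U} \subseteq \mathcal{U}_0$ be the open set on which (a), (b), and (c) hold for all arrows.
The formula
\[M(C)_e \coloneqq \varphi_{k,e} \circ \iota_e \colon U_l \to U_k\]
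defines a morphism $\mathcal{U} \to \Rep(Q, \alpha)$.

\begin{lem}\label{l:surjective}
This morphism is surjective.
In particular, $\mathcal{U}$ is dense.
\end{lem}

\begin{proof}
Let $M \in \Rep(Q, \alpha)$, and choose $\psi$ and $\varphi$ as follows.
Let $\Phi_e$ be the projection onto the summand $D_e$, and let $\Psi_e$ be the inclusion of the summand $D'_e$.
Let $\psi_{e,l}$ be the identity map $U_l \to V_e$, and let $\varphi_{k,e}$ be the projection onto $V_e$ followed by $M_e$.
Set all other components equal to zero.
A flag $C \in \mathcal{U}_0$ with these data has $K_e = V_e$, $I_e = D'_e$, and $\iota_e = {\rm id}$.
Hence $C \in \mathcal{U}$ and $M(C) = M$.
\end{proof}

Fix $C \in \mathcal{U}$.
For any $N = (N_j)_j \in \prod_j \Gr(\beta_j, U_j)$, define a chain $F = F(N)$ by taking $F_t$ to be the direct sum of the following subspaces:
\begin{equation}\label{eq:FN}
\begin{gathered}
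F_t U_j = \begin{cases} 0 & (t < 2j-1),\\ N_j & (t = 2j-1),\\ U_j & (t \geq 2j),\end{cases}
\qquad
F_t K_e = \begin{cases} 0 & (t < 2k-1),\\ \iota_e(N_l) & (2k-1 \leq t \leq 2l-1),\\ K_e & (t \geq 2l),\end{cases}\\
F_t D_e = (\Phi_e|_{D_e})^{-1}\Big(\bigoplus_{k < j \leq q} F_t U_j\Big), \qquad F_t I_e = \Psi_e\Big(\bigoplus_{q < j < l} F_t U_j\Big).
\end{gathered}
\end{equation}
Their dimensions are $\delta_t(U_j)$, $\delta_t(V_e)$, $\delta_t(D_e)$, and $\delta_t(D'_e)$, respectively.
By \eqref{eq:decomposition}, $F(N)$ is a point of $\Fl_\mu(E)$ that satisfies ${\rm (R)}_1$ and ${\rm (R)}_2$.

\begin{prop}\label{p:key}
For $C \in \mathcal{U}$, the map $N \mapsto F(N)$ restricts to an isomorphism $\Gr_\beta(M(C)) \simeq Y(C)$.
\end{prop}

\begin{proof}
By Propositions \ref{p:Richardson} and \ref{p:third}, the variety $Y(C)$ consists of the chains satisfying ${\rm (R)}_1$, ${\rm (R)}_2$, and ${\rm (R)}_3$.

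We first take $N \in \Gr_\beta(M(C))$ and check ${\rm (R)}_3$ for $F = F(N)$.
Fix an arrow $e$ and a source $j$.
If $j < l$, then the condition on $\psi_{e,j}$ holds by the definition of $F_t I_e$.
Let $j \geq l$.
We have $F_t U_j = 0$ for $t < 2j-1$, and $F_t E_e = E_e$ for $t \geq 2l$.
So only the case $j = l$, $t = 2l-1$ remains.
There $F_t E_e = D_e \oplus \iota_e(N_l) \oplus I_e$, which contains $\psi_{e,l}(N_l)$ by the definition of $\iota_e$.

Now fix a sink $j$.
For $t \geq 2j$ there is nothing to check, so let $t \leq 2j-1$.
Then $F_t I_e = 0$.
If $j > k$, then $\varphi_{j,e}$ vanishes on $K_e$ and maps $F_t D_e$ into $F_t U_j$, as required.
If $j \leq k$, then $F_t E_e = 0$ unless $j = k$ and $t = 2k-1$.
In that case $F_t E_e = \iota_e(N_l)$, and
\[\varphi_{k,e}(\iota_e(N_l)) = M(C)_e(N_l) \subseteq N_k.\]
Thus $F(N) \in Y(C)$.

Conversely, let $F \in Y(C)$, and set $N_j \coloneqq F_{2j-1} U_j$.
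By ${\rm (R)}_1$, we have $\dim N_j = \beta_j$, and the formula for $F_t U_j$ in \eqref{eq:FN} holds.
We derive the other three formulas.

By ${\rm (R)}_3$ and (a), the map $\Phi_e$ embeds $F_t D_e$ in $\bigoplus_{k < j \leq q} F_t U_j$, which has dimension $\delta_t(D_e)$.
By ${\rm (R)}_2$, this embedding is onto.
This gives the formula for $F_t D_e$.
If $x \in F_t(D_e \oplus V_e)$, then ${\rm (R)}_3$ shows that $\Phi_e(x)$ lies in the same space.
So $\Phi_e(x) = \Phi_e(y)$ for some $y \in F_t D_e$, and $x - y \in F_t K_e$.
Therefore
\[F_t(D_e \oplus V_e) = F_t D_e \oplus F_t K_e.\]
By ${\rm (R)}_2$, this space has dimension at least $\delta_t(D_e) + \delta_t(V_e)$.
By ${\rm (R)}_3$ and (b), the space $F_t I_e$ contains $\Psi_e(\bigoplus_{q < j < l} F_t U_j)$, which has dimension $\delta_t(D'_e)$.
These two lower bounds add up to $\dim F_t E_e$.
By \eqref{eq:decomposition}, both are equalities.
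We obtain the formula for $F_t I_e$, and also
\begin{equation}\label{eq:split}
F_t E_e = F_t D_e \oplus F_t K_e \oplus F_t I_e, \qquad \dim F_t K_e = \delta_t(V_e).
\end{equation}
In particular, $F_t K_e$ is zero for $t < 2k-1$ and equals $K_e$ for $t \geq 2l$.
For $2k-1 \leq t \leq 2l-1$ it is one and the same subspace $L_e$, of dimension $\beta_l$.

Apply ${\rm (R)}_3$ to $\psi_{e,l}$ at $t = 2l-1$, and take $K_e$-components using \eqref{eq:split}.
This gives $\iota_e(N_l) \subseteq L_e$, and equality follows from (c).
Hence $F = F(N)$.
Finally, apply ${\rm (R)}_3$ to $\varphi_{k,e}$ at $t = 2k-1$.
This gives $M(C)_e(N_l) = \varphi_{k,e}(L_e) \subseteq N_k$, so $N \in \Gr_\beta(M(C))$.

We have shown that the morphism $N \mapsto F(N)$ is a bijection from $\Gr_\beta(M(C))$ to $Y(C)$.
Its inverse takes the image of $F_{2j-1}$ under the projection $E \to U_j$.
This image has constant dimension $\beta_j$ on $Y(C)$, so the inverse is a morphism.
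\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $Q$ be bipartite.
The bound on $n$ is \eqref{eq:size}.
Part (1) follows from Lemma \ref{l:surjective} and Proposition \ref{p:key}.
The first assertion of part (2) is Lemma \ref{l:length}.
Suppose that $\langle \beta, \gamma \rangle = 0$.
There is a dense open subset of $\Rep(Q, \alpha)$ on which $|\Gr_\beta(M)| = N_Q(\beta, \gamma)$.
Its preimage in $\mathcal{U}$ is open and nonempty, hence dense.
Thus $|Y(C)| = N_Q(\beta, \gamma)$ for general $C$, and Proposition \ref{p:Kleiman} gives $c_{u,v}^w = N_Q(\beta, \gamma)$.

In each weakly decreasing block of Definition \ref{d:words}, the multiplicity of an odd letter is a linear function of $\beta$, and that of an even letter is a linear function of $\gamma$.
This proves part (3).

For an arbitrary quiver $Q$, we apply the bipartite case to $\widehat{Q}$.
It has $2|Q_1|$ arrows, and $|\widehat{\alpha}| \leq (|Q_1|+1)|\alpha|$, which gives the bound on $n$.
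Replace $\mathcal{U}$ by the preimage of the open set in Lemma \ref{l:subdivision}, and compose with the morphism of that lemma.
Parts (1) and (2) follow as above.
Part (3) holds because $\beta \mapsto \widehat{\beta}$ is linear.
\end{proof}

\begin{ex}
In Examples \ref{ex:Kronecker} and \ref{ex:square}, all maps of a general representation are invertible.
Its subrepresentations of dimension $\beta$ correspond to the eigenlines of a general $2 \times 2$ matrix.
Hence $c_{u,v}^w = 2$ in both cases.
\end{ex}

\begin{rem}\label{r:signature}
Schubert problems on Grassmannians are problems about subrepresentations for star-shaped quivers.
Deleting the center of a star leaves quivers of type $A$, so its symmetrized Euler form has at most one negative eigenvalue.
The embeddings of representation categories that come from exceptional sequences, as in \cite{DW}, preserve the Euler form.
They therefore cannot embed in a star a quiver whose form has two negative eigenvalues.
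Our construction avoids this obstruction by using flags with many steps, for which the unwanted maps impose no conditions.
\end{rem}

We now draw the consequences listed in the introduction.

\begin{cor}\label{c:permanent}
Let $P$ be an $N \times N$ matrix of nonnegative integers with no zero column, and let $S$ be the sum of its entries.
In time polynomial in $N$ and $S$, one can construct permutations $u, v, w \in S_n$ with $n \leq (S+1)(S+2N)$ such that
\[c_{u,v}^w = \operatorname{per}(P).\]
\end{cor}

\begin{proof}
Let $Q$ have sinks $1, \ldots, N$, sources $N+1, \ldots, 2N$, and $P_{ij}$ arrows from $N+j$ to $i$.
Let $b$ be $1$ at the sinks and $-1$ at the sources.
The lattice points of $\mathcal{F}_Q(b)$ are the perfect matchings of $Q$, and there are $\operatorname{per}(P)$ of them.
We have $\gamma(b)_i = 1$ at a sink $i$, and $\gamma(b)_{N+j} = \sum_i P_{ij} - 1 \geq 0$.
For $\beta = \mathbf{1}$ and $\gamma = \gamma(b)$, this gives $|\alpha| = S + 2N$.
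The assertion follows from Proposition \ref{p:flow} and Theorem \ref{t:main}.
\end{proof}

A matrix with a zero column has permanent zero, which is also a structure constant.
So there is a parsimonious reduction from the permanent of $0$--$1$ matrices to Schubert structure constants in one-line notation.

\begin{cor}
Unless the polynomial hierarchy collapses, it does not contain the problem of deciding whether $c_{u,v}^w = c_{u',v'}^{w'}$ for permutations given in one-line notation.
\end{cor}

\begin{proof}
Chan--Pak \cite{CP} proved the same statement for the problem of deciding whether two finite regions in $\Z^3$ have equally many domino tilings.
Such tilings are the perfect matchings of a bipartite graph.
Their number is zero or the permanent of its biadjacency matrix, so Corollary \ref{c:permanent} applies.
\end{proof}

Theorems \ref{t:DSW} and \ref{t:main} together give the next statement.

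\begin{cor}
Let $Q$ have no oriented cycles, and let $\langle \beta, \gamma \rangle = 0$.
For the associated permutations, we have $\dim \operatorname{SI}(Q, \gamma)_{\langle \beta, \cdot \rangle} = c_{u,v}^w$.
\end{cor}

For three words of the same content and $s \geq 1$, let $c(s)$ be the structure constant obtained after repeating each even letter $s$ times.
For words in the letters $1$ and $2$, this operation multiplies the three corresponding partitions by $s$.
Then $c(s)$ is a stretched Littlewood--Richardson coefficient.
King--Tollu--Toumazet \cite{KTT} conjectured that it is a polynomial in $s$ with nonnegative coefficients.
A different way of stretching Schubert structure constants is studied by Pak--Slonim \cite{PS}.

\begin{thm}
For every nonempty flow polytope $\mathcal{F}_Q(b)$, there are three words such that
\[c(s) = |s\mathcal{F}_Q(b) \cap \Z^{Q_1}| \qquad \text{for all } s \geq 1.\]
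In particular, there are three words for which $c(s)$ is a polynomial with a negative coefficient.
\end{thm}

\begin{proof}
Take the words of $(Q, \mathbf{1}, \gamma(b))$.
By Theorem \ref{t:main} (2) and (3), we have $c(s) = N_Q(\mathbf{1}, \gamma(sb))$.
Proposition \ref{p:flow} gives the first assertion.

For the second, we use the polynomial in Stanley's example of an order polytope that is not Ehrhart positive (see \cite{LT}).
Let $Q$ have vertices $0, 1, \ldots, 20$, two arrows from $i-1$ to $i$ for $1 \leq i \leq 20$, and one arrow from $0$ to $20$.
Set $b_0 = -1$, $b_{20} = 1$, and $b_i = 0$ otherwise.
If $j$ of the $s$ units of flow pass through the double arrows, then there are $(j+1)^{20}$ ways to route them.
Hence
\[c(s) = \sum_{j=0}^{s} (j+1)^{20}.\]
The coefficient of $s$ is $20 + B_{20} = -168011/330$, where $B_{20} = -174611/330$ is the Bernoulli number.
\end{proof}

\end{document}
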